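\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\OO}{\mathfrak O}
\newcommand{\calA}{\mathscr A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
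\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Periods of Saito-Kurokawa lifts in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every even genus $2n$ we show that the periods of generalized Saito-Kurokawa lifts over symplectic groups of quadratic fields are Whittaker coefficients of cusp forms of half-integral weight and genus $n$. Their non-vanishing is governed by the central values of the quadratic twists of a symplectic $L$-function of degree $2n$. This extends the classical picture of Waldspurger and Piatetski-Shapiro from genus two to higher degrees, over any number field.
\end{abstract}
\maketitle

\section*{\bf Introduction}

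This paper relates periods of automorphic forms of genus $2n$ to forms of half-integral weight and to central $L$-values for $\GL_{2n}$.

We first recall the situation in genus two. The Maass relations express the Fourier coefficients of a Saito-Kurokawa lift through one function $c$ of a discriminant $d$. This function has three further descriptions. It is the sequence of Fourier coefficients of a form of half-integral weight. Its square is essentially the central value of the twist of an $L$-function of degree two by the character $\chi_d$ of $K=\QQ(\sqrt d)$ (see \cite{Wa}). Finally, it is essentially the period of the lift over $\mathrm{SL}_2(K)$, because the lift is a theta lift to an orthogonal group in five variables (see \cite{PS}).

Ikeda \cite{Ik} generalized the lifting to genus $2n$, and Yamana \cite{Y} completed the characterization of its image by Maass relations. There the function $c$ still belongs to a form of genus one. To reach $L$-functions of higher degree one needs a different generalization. Let $\pi$ be an automorphic representation of $\GL_{2n}$ of symplectic type over a number field $F$. Let $\calA(\pi)$ be the space of square-integrable automorphic forms on the symplectic group $\Sp_{2n}$ of rank $2n$ whose partial standard $L$-function is
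\[\zeta^S(s)L^S(s+\half,\pi)L^S(s-\half,\pi).\]
We call these forms the Saito-Kurokawa lifts of $\pi$. On the side of half-integral weight, Waldspurger's theory has the following generalization.

\begin{introtheorem}[Ginzburg-Rallis-Soudry \cite{GRS2}]
If $L(\half,\pi\otimes\chi_d)\neq0$, then $\pi$ corresponds to a cusp form on the metaplectic group $\Mp_n$ whose $d$-th Whittaker coefficient is non-zero.
\end{introtheorem}

The group $\Sp_n(K)$, with $K=F(\sqrt d)$, is a subgroup of $\Sp_{2n}(F)$, and we write $P_d$ for the period over it. When $F=\QQ$, the associated cycles in the Siegel modular variety are loci of real multiplication for $d>0$, and totally real cycles of middle dimension for $d<0$. The question is whether $P_d$ still computes the $d$-th coefficient. For $n>1$ the accidental isomorphism behind the classical proof is not available.

The split case $K=F\times F$ has been studied in detail. Periods of residual forms over $\Sp_n\times\Sp_n$ are basic to the descent method \cite{GRS1}. Mao and Rallis \cite{MR} linked them to Whittaker coefficients on $\Mp_n$ by a relative trace identity, and Lapid and Offen \cite{LO} studied the distinguished spectrum; see also \cite{SV,MWZ}, and \cite{RTF} for recent work on trace formulas for symplectic periods. The split period vanishes on cusp forms and sees only the untwisted central value. Cuspidal Saito-Kurokawa lifts were related to $\Mp_n$ through Fourier-Jacobi coefficients by Ginzburg, Jiang and Soudry \cite{GJS}. For quadratic fields we prove the following.

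\begin{introtheorem}[cf. Theorems \ref{thm:11} and \ref{thm:12}]
Let $n$ be arbitrary, and let $d\in F^\times$ be a non-square.
\begin{enumerate}
\item Every cuspidal representation $\sigma$ of $\Mp_n$ has a lift to $\Sp_{2n}$, independent of $d$, whose periods $P_d$ are given by the $d$-th Whittaker coefficients of $\sigma$.
\item If $L(\half,\pi\otimes\chi_d)\neq0$, then $P_d$ is non-zero on $\calA(\pi)$.
\item If $P_d$ is non-zero on a cuspidal $\Pi\subset\calA(\pi)$, then the complete standard $L$-function $L(s,\Pi\otimes\chi_d)$ is non-zero at $s=1$. If its local factors are finite there, then $L(\half,\pi\otimes\chi_d)\neq0$.
\end{enumerate}
\end{introtheorem}

The local condition in (3) holds for holomorphic lifts of level one and weight greater than $2n$. We do not remove it in general, and we do not determine the Petersson norm of the lift in (1).

The proof runs as follows. The Poincar\'e series dual to $P_d$ are square-integrable. In \S\ref{sec:5} we show that their Fourier-Jacobi coefficients of depth $n$ unfold to Whittaker coefficients; this is the twisted counterpart of computations in \cite{GRS1,MR}. A local uniqueness statement then isolates one near equivalence class in the discrete spectrum, so that no trace formula is needed. This gives (1) and (2).

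The forms in (3) may have no such Fourier-Jacobi coefficient. We therefore pair them with a Hermitian Eisenstein series of degree $2n$. The computation in \S\ref{sec:4} shows that the result is essentially $P_d$ times $L(2s+\half,\pi\otimes\chi_d)$. At $s=\half$ this $L$-value cannot vanish. The Siegel-Weil formula, recalled in \S\ref{sec:3}, then produces a non-zero theta lift, whose norm contains the central value.

\section*{\bf Notation}

Let $F$ be a number field with adele ring $\A$, and fix a non-trivial character $\psi$ of $\A/F$. For an algebraic group $B$ put $[B]=B(F)\bs B(\A)$. Right translation is denoted by $\rho$. At a finite place $v$ we write $\oo_v$, $\varpi_v$ and $q_v$ for the ring of integers, a prime element and the order of the residue field. The letter $S$ denotes a finite set of places which contains the infinite places, those above $2$ and those where $\psi$ is ramified.

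Let $W$ be a symplectic space of dimension $4n$, and put $G=\Sp(W)=\Sp_{2n}$. We fix a basis $e_1,\dots,e_n,f_1,\dots,f_n$ of a Lagrangian subspace and the dual basis $e_i^*,f_i^*$ of a complementary one. These vectors span a lattice $L_v$ over $\oo_v$, with stabilizer $\calK_v$. Put $E_j=Fe_1+\dots+Fe_j$, and let $W_0$ be the span of the $f_i$ and $f_i^*$. For $x,y\in W$ we define an element $x\cdot y$ of the Lie algebra of $G$ by
\[(x\cdot y)z=\la z,x\ra y+\la z,y\ra x.\]

The letter $d$ denotes a non-square in $F^\times$. Put $K=F(\sqrt d)$, and let $\chi=\chi_d$ be the associated quadratic character. We call $v$ \emph{good} if it is finite and odd and $d$ is a unit at $v$. Put
\[X_d=\{A\in\mathrm{End}(W)\mid \la Ax,y\ra=\la x,Ay\ra,\ A^2=d,\ \mathrm{tr}A=0\}.\]
A point $A$ makes $W$ a free $K$-module with the symplectic form
\[B_A(x,y)=\la Ax,y\ra+\la x,y\ra\sqrt d.\]
Hence $G$ acts transitively on the points of $X_d$ over $F$ and over each $F_v$. Let $A_d$ be the point which preserves both Lagrangian subspaces above and satisfies $A_de_i=f_i$. Its centralizer is $H_d\simeq\mathrm{Res}_{K/F}\Sp_n$.

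Let $\Mp_n$ be the metaplectic double cover of $\Sp(W_0)$. For $a\in\GL_n$ let $m(a)\in\Sp(W_0)$ act by $a$ on the $f_i$ and by ${}^ta^{-1}$ on the $f_i^*$. For a symmetric matrix $t$ put $\mathbf n(t)=\exp(\sum t_{ij}f_i\cdot f_j)$. The products $m(u)\mathbf n(t)$ with $u$ upper unitriangular form a maximal unipotent subgroup $N$, and we put
\[\psi_d(m(u)\mathbf n(t))=\psi(u_{12}+\dots+u_{n-1,n}+dt_{nn}).\]
We normalize the Weil representation $\omega_\psi$ and the genuine character $\gamma_\psi$ by
\begin{align*}
\omega_\psi(\mathbf n(t))\phi(x)&=\psi\Big(\sum t_{ij}x_ix_j\Big)\phi(x),\\
\omega_\psi(\tilde m)\phi(x)&=\gamma_\psi(\tilde m)|\det a|^{1/2}\phi(xa),
\end{align*}
where $\tilde m$ lies above $m(a)$. An irreducible unramified genuine representation is a constituent of the representation induced from $\gamma_\psi\cdot(\mu_1\otimes\dots\otimes\mu_n)$ with unramified $\mu_i$. Its \emph{Satake parameter} is the multiset $\{\mu_i(\varpi_v)^{\pm1}\}$.

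\section{\bf Main Theorem}\label{sec:1}

For a function $\calF$ on $[G]$ and for $\Phi\in C_c^\infty(X_d(\A))$ we put
\[P_d(\calF)=\int_{[H_d]}\calF(h)\,dh,\qquad \Theta_\Phi(g)=\sum_{A\in X_d(F)}\Phi(g^{-1}Ag).\]
Lemma \ref{lem:51} shows that $P_d$ converges absolutely on smooth vectors of $L^2([G])$, and that $\Theta_\Phi\in L^2([G])$. We have
\begin{equation}\label{tag:11}
\int_{[G]}\calF(g)\Theta_\Phi(g)\,dg=\int_{H_d(\A)\bs G(\A)}\Phi(g^{-1}A_dg)P_d(\rho(g)\calF)\,dg.
\end{equation}
An irreducible subrepresentation of $L^2([G])$ is \emph{$H_d$-distinguished} if $P_d$ is non-zero on it. The $d$-th Whittaker coefficient of a genuine cusp form $\xi$ on $\Mp_n(\A)$ is
\[W_d(g;\xi)=\int_{[N]}\xi(ug)\overline{\psi_d(u)}\,du.\]

\begin{definition}
For a multiset $\alpha=\{\alpha_1^{\pm1},\dots,\alpha_n^{\pm1}\}$ and a finite place $v$, put
\[\alpha^\sharp=\{1\}\cup q_v^{1/2}\alpha\cup q_v^{-1/2}\alpha.\]
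Let $\tau$ be an automorphic representation of $\GL_{2n}(\A)$ or of $\Mp_n(\A)$ with Satake parameters $\alpha_v$ of this form. The space $\calA(\tau)$ is the closed span of the irreducible subrepresentations of $L^2([G])$ whose Satake parameter is $\alpha_v^\sharp$ for almost all $v$.
\end{definition}

Every $H_d$-distinguished representation has Satake parameters of the form $\alpha^\sharp$ almost everywhere (see Proposition \ref{prop:41}). Our first result identifies the periods.

\begin{theorem}\label{thm:11}
Let $\sigma$ be an irreducible genuine cuspidal automorphic representation of $\Mp_n(\A)$. There is a closed invariant subspace $\Lift(\sigma)$ of $\calA(\sigma)$ with the following properties.
\begin{enumerate}
\item For every non-square $d$, the space $\Lift(\sigma)$ contains an $H_d$-distinguished representation if and only if $W_d$ is non-zero on $\sigma$.
\item Let $d_0$ be a non-square with $W_{d_0}\neq0$ on $\sigma$, and let $S$ be sufficiently large. There are $\calF\in\Lift(\sigma)$, $\Phi_S\in C_c^\infty(X_{d_0}(F_S))$ and a smooth $\xi\in\sigma$ with $W_{d_0}(1;\xi)\neq0$ such that
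\begin{equation}\label{tag:12}
\int_{[G]}\calF(g)\Theta_{\Phi^{(d)}}(g)\,dg=|u|_S^{n(3n+2)/2}\,\overline{\gamma_\psi(\tilde m_u)}\,W_d(\tilde m_u;\xi)
\end{equation}
for every non-square $d$ such that $d=d_0u^2$ with $u\in F_S^\times$ and $\ord_vd\in\{0,1\}$ for $v\notin S$. Here $\tilde m_u$ lies above $m(u^{-1}1_n)$, and
\[\Phi^{(d)}(A)=\Phi_S(u^{-1}A_S)\prod_{v\notin S}\mathbf 1_{X_d(\oo_v)}(A_v).\]
\end{enumerate}
\end{theorem}

\begin{remark}
The forms $\calF$ and $\xi$ do not depend on $d$. Thus (\ref{tag:12}) is a modularity statement for the periods of one form. For the relation between $|W_d|^2$ and central $L$-values, see \cite{LM}.
\end{remark}

We say that $\pi$ is \emph{of symplectic type} if it is an isobaric sum of distinct unitary cuspidal representations whose exterior square $L$-functions have a pole at $s=1$. The local factors of the standard $L$-function $L(s,\Pi\otimes\chi_d)$ of degree $4n+1$ are those of \cite{LR}. The main theorem is as follows.

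\begin{theorem}\label{thm:12}
Let $\pi$ be a representation of $\GL_{2n}(\A)$ of symplectic type.
\begin{enumerate}
\item If $L(\half,\pi\otimes\chi_d)\neq0$, then $\calA(\pi)$ contains an $H_d$-distinguished representation.
\item If $\Pi\subset\calA(\pi)$ is cuspidal and $H_d$-distinguished, then
\begin{enumerate}
\item $\Pi$ has a non-zero theta lift to the orthogonal group of a quadratic space of dimension $4n+2$ with discriminant character $\chi_d$;
\item the complete $L$-function $L(s,\Pi\otimes\chi_d)$ is non-zero at $s=1$;
\item $L(\half,\pi\otimes\chi_d)\neq0$, provided that $L(s,\Pi_v\otimes\chi_{d,v})$ is holomorphic at $s=1$ for every $v$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:11}
Let $F=\QQ$ and $\kappa>2n$. Let $\calF\in S_\kappa(\Sp_{2n}(\ZZ))$ be a Hecke eigenform whose standard Euler product is $\zeta(s)L(s+\half,\pi)L(s-\half,\pi)$, with $\pi$ of symplectic type. If $P_d(\rho(g)\calF)\neq0$ for some $g\in G(\A)$, then $L(\half,\pi\otimes\chi_d)\neq0$.
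\end{corollary}

\section{\bf Automorphic forms of half-integral weight}\label{sec:2}

This section collects what we need from the descent method (see \cite{GRS2} for details). Put
\[R=\{g\in G\mid ge_i\in e_i+E_{i-1}\text{ for }1\le i\le n\}.\]
Then $R=U\rtimes\Sp(W_0)$ with $U$ unipotent. Moreover, $U$ is the semidirect product of the unipotent radical $U'$ of the stabilizer of $E_1\subset\dots\subset E_{n-1}$ with the Heisenberg group $\exp(e_n\cdot(W_0+Fe_n))$.

We extend $\omega_\psi$ to a representation $\nu$ of the double cover of $R$. The Heisenberg group acts by its Schr\"odinger representation, in which $\exp(t\,e_n\cdot e_n)$ and $\exp(t\,e_n\cdot f_i)$ multiply by $\psi(t)$ and $\psi(tx_i)$. An element $u\in U'$ acts by $\psi(u_{12}+\dots+u_{n-1,n})$, where $(u_{ij})$ is its matrix on $E_n$.

Write $\epsilon(Y)=c$ if $\nu(\exp tY)$ is the scalar $\psi(ct)$ for all $t$. For $x=\sum x_ie_i$ we have
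\begin{equation}\label{tag:21}
\epsilon(x\cdot w)=\begin{cases}
x_j\la e_{j+1},w\ra&\text{if $j<n$, $x\in E_j$ and $w\in E_j^\perp$,}\\
x_nw_n&\text{if $w=\sum w_ie_i\in E_n$,}
\end{cases}
\end{equation}
and $\epsilon$ is linear on the span of these elements. The theta function of a Schwartz function $\phi$ on $\A^n$ is $\theta_\phi(r)=\sum_{x\in F^n}\nu(r)\phi(x)$. We regard representations of $\Mp_n$, and functions on it, as being trivial along $U$.

\begin{theorem}[{\cite[Theorem 3.1]{GRS2}}]\label{thm:21}
Let $\pi$ be of symplectic type, with $L(\half,\pi\otimes\chi_d)\neq0$. There is an irreducible genuine cuspidal representation $\sigma$ of $\Mp_n(\A)$ on which $W_d\neq0$ and which has the same Satake parameters as $\pi$ almost everywhere.
\end{theorem}

Indeed, one applies the descent to $\pi\otimes\chi_d$ and the character $x\mapsto\psi(dx)$. This change of character multiplies $\gamma_\psi$ by $\chi_d\circ\det$.

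\begin{proposition}\label{prop:21}
Let $v\notin S$, and let $\sigma_v$ be an irreducible unramified genuine representation of $\Mp_n(F_v)$.
\begin{enumerate}
\item $\dim\Hom_{N(F_v)}(\sigma_v,\psi_d)\le1$.
\item Let $\Pi_v$ be the irreducible unramified representation of $G(F_v)$ with Satake parameter $\alpha^\sharp$. If $\Hom_{R(F_v)}(\Pi_v\otimes\bar\nu_v\otimes\sigma_v,\CC)\neq0$, then $\sigma_v$ has Satake parameter $\alpha$.
\end{enumerate}
\end{proposition}

For (1) see \cite{Sz}. In (2), $\Pi_v$ is a constituent of the representation induced from a character $\bigotimes_i\mu_i\circ\det$ of $\GL_2^n$. The exact functor $(\,\cdot\otimes\bar\nu_v)_U$ takes the latter to the principal series induced from $\gamma_\psi^{-1}\cdot\bigotimes_i\mu_i$; see \cite[Chapter 6]{GRS2} and \cite{GJS}.

\section{\bf Results of \cite{GQT}}\label{sec:3}

We extend the symplectic form to a skew-Hermitian form on $W_K=W\otimes K$. Its unitary group $\tilde G\simeq\U(2n,2n)$ contains $G$. The subspace $y_0=\ker(A_d-\sqrt d)$ of $W_K$ is maximal isotropic, and its stabilizer $\tilde P$ satisfies $\tilde P\cap G=H_d$.

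Fix a unitary Hecke character $\Lambda$ of $K$ which extends $\chi$. Let $I(s)$ be the space of smooth functions on $\tilde G(\A)$ such that
\[f_s(pg)=\Lambda(\det p|_{y_0})\,|\det p|_{y_0}|_K^{s+n}f_s(g)\qquad(p\in\tilde P(\A)).\]
Let $E(g,f_s)$ be the Eisenstein series, and let $f^\circ_{s,v}$ be the normalized spherical section at an unramified place.

A Hermitian space $V_v$ of dimension $2n+1$ over $K_v$ defines a submodule $R(V_v)$ of $I_v(\half)$, which consists of the Siegel-Weil sections. By \cite{KS,LZ} (see also \cite[\S5]{GQT}),
\begin{equation}\label{tag:31}
I_v(\half)=\sum_{V_v}R(V_v).
\end{equation}
At a good inert place there are two such spaces, and they are exchanged by scaling the form by $\varpi_v$. If a collection $(V_v)$, unramified almost everywhere, does not come from a global space, then it does so after one such exchange.

The next theorem is the Siegel-Weil formula \cite[Theorem 1.1]{GQT}, together with \cite{Ic1} for the residues and \cite{Ic2} for anisotropic spaces.

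\begin{theorem}\label{thm:31}
Let $f_s$ be a holomorphic section which is finite under a maximal compact subgroup. Assume that $f_{1/2}\in\bigotimes_vR(V_v)$ for a global Hermitian space $V$ of dimension $2n+1$. Then $E(g,f_s)$ has at most a simple pole at $s=\half$. Its residue and its constant term are linear combinations of Laurent coefficients of (regularized) theta integrals for Hermitian spaces of dimensions $2n+1$ and $2n-1$.
\end{theorem}

These theta integrals are integrals over $[\U(V)]$ of rapidly decreasing theta functions against Eisenstein series or constants. On $G$ the theta functions are those of the quadratic space over $F$ underlying $V$. Its discriminant character is $\chi$ when $\dim_KV$ is odd.

\begin{theorem}[{\cite[Theorem 1.3]{GQT}}]\label{thm:32}
Let $\Pi$ be an irreducible cuspidal representation of $G(\A)$. Suppose that its first non-zero theta lift in a Witt tower with discriminant character $\chi$ occurs in dimension $4n+2$. Then $L(s,\Pi\otimes\chi)$ is holomorphic and non-zero at $s=1$.
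\end{theorem}

\section{\bf Spherical functions}\label{sec:4}

In this section we work at a good place and omit it from the notation. The algebra $K$ may be split. Put $X=X_d$, $H=H_d$ and $\OO=\oo[\sqrt d]$. Let $\calH$ be the spherical Hecke algebra of $G$, and let $\hat h(\alpha)$ be the eigenvalue of $h\in\calH$ at the Satake parameter $\alpha^\sharp$. By considering power sums we see that $h\mapsto\hat h$ maps $\calH$ onto the ring of Laurent polynomials in the $\alpha_i$ which are invariant under permutations and inversions.

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ be a partition. Let $X_\lambda$ be the set of $A\in X$ for which $L$ is an orthogonal sum of $n$ sublattices with bases
\[x_i,\ y_i,\ \varpi^{\lambda_i}Ax_i,\ \varpi^{\lambda_i}Ay_i,\qquad \la x_i,y_i\ra=0,\quad\la Ax_i,y_i\ra=\varpi^{-\lambda_i}.\]

\begin{lemma}\label{lem:41}
The sets $X_\lambda$ are the distinct $\calK$-orbits in $X$, and $X_0=X(\oo)$.
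\end{lemma}

\begin{proof}
In the displayed basis the Gram matrix and the matrix of $A$ depend only on $\lambda$. Thus $X_\lambda$ is an orbit, and $\lambda$ is determined by $(L+AL)/L$.

Let $A\in X$. If $AL\subset L$, then a symplectic $\OO$-basis for $B_A$ shows that $A\in X_0$. Otherwise choose $x,y\in L$ with $\la Ax,y\ra=\varpi^{-l}$ and $l>0$ maximal. Then $\varpi^lAL\subset L$. After adding an integral multiple of $\varpi^lAy$ to $y$ and scaling by a unit, we may assume that $\la x,y\ra=0$. The vectors $x,y,\varpi^lAx,\varpi^lAy$ span a unimodular lattice in an $A$-stable subspace. We split it off and use induction.
\end{proof}

The following is of the type proved for general spherical varieties in \cite{Sa}. We include a direct argument.

\begin{proposition}\label{prop:41}
Every non-zero $\calK$-invariant $\calH$-eigenfunction on $X$ has Satake parameter $\alpha^\sharp$ for some $\alpha$. It is determined by $\alpha$ and by its value on $X_0$.
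\end{proposition}

\begin{proof}
Let $\Phi_\lambda$ be the characteristic function of $X_\lambda$. It suffices to show that $\Phi_0$ generates $C_c^\infty(X)^\calK$ over $\calH$, and that $h$ acts as zero if $\hat h=0$.

Let $w_1,\dots,w_{2n}$ be a basis of a Lagrangian direct summand of $L$. Let $\Pf_j(A)$ be the Pfaffian of $(\la Aw_a,w_b\ra)_{a,b\le2j}$. For $\mathrm{Re}\,z_j>0$ put
\[\mathcal S\Phi=\int_X\Phi(A)\prod_{j=1}^n|\Pf_j(A)|^{z_j}\,dA.\]
This is a Laurent series in $t_i=q^{z_i+\dots+z_n}$. The product transforms by a character under a parabolic subgroup with Levi subgroup $\GL_2^n$. Therefore
\[\mathcal S(h*\Phi)=\hat h(\alpha)\,\mathcal S\Phi,\qquad\alpha_i=q^{2(n-i)+3/2}t_i.\]

Write $\mu\le\lambda$ if $\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j$ for all $j$. For $A\in X_\lambda$ the alternating form $\la A\cdot,\cdot\ra$ on $L$ is an orthogonal sum of planes with Pfaffians $\varpi^{-\lambda_i}$ and $d\varpi^{\lambda_i}$. Hence $|\Pf_j(A)|\le q^{\lambda_1+\dots+\lambda_j}$. Equality holds for all $j$ near a point with $(x_i,y_i)=(w_{2i-1},w_{2i})$. Thus
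\[\mathcal S\Phi_\lambda=\sum_{\mu\le\lambda}c_{\lambda\mu}t^\mu,\qquad c_{\lambda\lambda}>0.\]
In particular $\mathcal S$ is injective, which gives the second assertion.

Choose $h_\lambda$ such that $\hat h_\lambda$ is the orbit sum of $\alpha^\lambda$. Then $\mathcal S(h_\lambda*\Phi_0)$ is a non-zero multiple of $t^\lambda$ plus lower terms. It follows that $h_\lambda*\Phi_0$ is a combination of the $\Phi_\mu$ with $\mu\le\lambda$, in which $\Phi_\lambda$ occurs. The first assertion follows by induction.
\end{proof}

We identify $X$ with $H\bs G$ and give $X_0$ volume one. Assume that $\Lambda$ is unramified, and put $L(s,\alpha\otimes\chi)=\prod_{a\in\alpha}(1-a\chi(\varpi)q^{-s})^{-1}$.

\begin{proposition}\label{prop:42}
For each $\alpha$ there is a $\calK$-invariant eigenfunction $p_\alpha$ on $H\bs G$ with Satake parameter $\alpha^\sharp$ and $p_\alpha(1)=1$. For $\mathrm{Re}\,s$ large,
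\[\int_{H\bs G}f^\circ_s(g)p_\alpha(g)\,dg=\frac{L(2s+\half,\alpha\otimes\chi)}{\prod_{j=1}^{n}\zeta(2s+2j-1)L(2s+2j,\chi)}.\]
\end{proposition}

\begin{proof}
We use induction on $n$, following the proof of multiplicativity in the doubling method \cite{LR}. The case $n=0$ is trivial. Let $Q=MN_Q$ be the stabilizer of the $A_d$-stable plane $Z=Fe_1+Ff_1$. Then $M=\GL_2\times G'$, where a prime refers to $n-1$. The group $H\cap Q$ is parabolic in $H$, with Levi subgroup $K^\times\times H'$. The modulus characters of $Q$ and of $H\cap Q$ are $|\det|^{4n-1}$ and $|\det|^{2n}$.

Write $\chi$ also for $\chi(\varpi)$. The double cosets $K^\times\bs\GL_2/\GL_2(\oo)$ are indexed by the conductor $j\ge0$ of a lattice in $K$. Their volumes are $v_0=1$ and $v_j=(q-\chi)q^{j-1}$. Put $\beta=q^{1/2}(\alpha_1+\alpha_1^{-1})$. The function $b$ on this set with Hecke eigenvalue $\beta$ is defined by
\[b_0=1,\qquad\beta=1+\chi+(q-\chi)b_1,\qquad\beta b_j=b_{j-1}+qb_{j+1}\quad(j\ge1).\]
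These relations give
\begin{equation}\label{tag:41}
\sum_{j\ge0}v_jb_jx^j=\frac{(1-x)(1-\chi x)}{1-\beta x+qx^2}.
\end{equation}

Put $\alpha'=\{\alpha_2^{\pm1},\dots,\alpha_n^{\pm1}\}$. For $u\in N_Q$, $a\in\GL_2$, $g'\in G'$ and $k\in\calK$ put
\[\eta(uag'k)=|\det a|^{2n}b(a)p_{\alpha'}(g').\]
This is an eigenfunction with parameter $\alpha^\sharp$, and it transforms under $H\cap Q$ by the modulus character. Hence $p_\alpha(g)=\int_{H\cap\calK}\eta(kg)\,dk$ has the required properties. Our integral unfolds to
\begin{equation}\label{tag:42}
\int_{K^\times\bs\GL_2}\int_{H'\bs G'}|\det a|^{1-2n}b(a)p_{\alpha'}(g')\int_{(H\cap N_Q)\bs N_Q}f^\circ_s(uag')\,du\,dg'\,da.
\end{equation}
The measures are the natural ones, since both sides tend to $1$ as $s\to\infty$.

Let $\tilde N$ be the unipotent radical of the stabilizer of $Z_K$ in $\tilde G$. Choose an integral basis of $y_0$ whose first vector, and the dual of whose last vector, span $Z_K$. The roots of $\tilde N$ outside $\tilde P$ are then $-2\varepsilon_{2n}$ and $-\varepsilon_i-\varepsilon_{2n}$ for $1<i<2n$. So both sides of the embedding
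\[(H\cap N_Q)\bs N_Q\hookrightarrow(\tilde P\cap\tilde N)\bs\tilde N\]
have dimension $4n-3$. It is an isomorphism, because unipotent orbits are closed. The inner integral in (\ref{tag:42}) is therefore a standard intertwining operator for $\tilde G$.

The section $f_s^\circ$ lies in the principal series with characters $\Lambda|\cdot|_K^{s_i}$, where $s_i=s+i-n-\half$. The operator changes the sign of $s_{2n}$ and moves it to the second position. The character $\Lambda$ is unchanged, as it is trivial on norms. The Gindikin-Karpelevich constant is
\begin{align*}
c(s)&=\frac{L(2s+2n-1,\chi)}{L(2s+2n,\chi)}\prod_{i=2}^{2n-1}\frac{\zeta_K(2s+i-1)}{\zeta_K(2s+i)}\\
&=\frac{\zeta_K(2s+1)}{\zeta(2s+2n-1)L(2s+2n,\chi)}.
\end{align*}
The exponents $s_2,\dots,s_{2n-1}$ are those of the section $f'^\circ_s$ on $\tilde G'$. The modulus character of $\tilde N$ is $|\det|_K^{4n-2}$. Thus on $\GL_2(K)$ we obtain $\Lambda(\det)|\det|_K^{n-1/2}$ times the spherical section with exponents $(s,-s)$. If $a$ has conductor $j$, the inner integral is therefore
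\[c(s)|\det a|^{2n-1}x^jf'^\circ_s(g'),\qquad x=\chi q^{-2s-1}.\]
For this $x$ the right side of (\ref{tag:41}) equals $L(2s+\half,\{\alpha_1^{\pm1}\}\otimes\chi)/\zeta_K(2s+1)$. The induction hypothesis now gives the formula.
\end{proof}

\section{\bf Fourier-Jacobi coefficients of Poincar\'e series}\label{sec:5}

\begin{lemma}\label{lem:51}
For $f\in C_c^\infty(G(\A))$ there is a constant $C$ such that
\[\int_{[H_d]}|\rho(f)\Psi(h)|\,dh\le C\|\Psi\|_2\qquad(\Psi\in L^2([G])).\]
Moreover, $\Theta_\Phi\in L^2([G])$ for all $\Phi\in C_c^\infty(X_d(\A))$.
\end{lemma}

\begin{proof}
Let $\delta$ be the modulus character of the Borel subgroup of $G$ defined by the ordering $e_1,f_1,\dots,e_n,f_n$. On a Siegel set the kernel of $\rho(f)\rho(f)^*$ is $O(\delta)$ on the diagonal (see \cite[I.2.4]{MW}). Hence
\begin{equation}\label{tag:51}
|\rho(f)\Psi(g)|\ll\delta(g)^{1/2}\|\Psi\|_2
\end{equation}
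there. A Siegel set of $H_d$ lies in the product of a Siegel set of $G$ and a compact set. Its split torus multiplies $e_i$ and $f_i$ by $t_i$, where $|t_1|\gg\dots\gg|t_n|\gg1$. On this torus $\delta^{1/2}=\prod|t_i|^{4(n-i)+3}$, while the modulus character for $H_d$ is $\prod|t_i|^{4(n-i)+4}$. The quotient $\prod|t_i|^{-1}$ is integrable, which proves the inequality.

By Lemma \ref{lem:41} we can write $\Phi(g^{-1}A_dg)=\int_{H_d(\A)}f(hg)\,dh$. Then $\int\Psi\Theta_\Phi=P_d(\rho(f)\Psi)$, which is a bounded functional of $\Psi$.
\end{proof}

Let $\Omega\subset X_d$ be the subvariety of those $A$ for which $E_n+AE_n$ is Lagrangian. It is closed in the open set where the vectors $e_i,Ae_i$ are independent. By Witt's theorem for $B_A$, it is a single $R$-orbit over $F$ and over each $F_v$. The stabilizer $R_d$ of $A_d$ consists of the elements
\begin{equation}\label{tag:52}
u\cdot\exp\Big(\sum s_{ij}(e_i\cdot f_j+f_i\cdot e_j)+\sum t_{ij}(d\,e_i\cdot e_j+f_i\cdot f_j)\Big),
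\end{equation}
where $s$ and $t$ are symmetric, and $u$ acts on the $e_i$ and on the $f_i$ by the same upper unitriangular matrix. We use these coordinates to define Haar measures on $R_d$.

The image of (\ref{tag:52}) in $\Sp(W_0)$ is $m(u)\mathbf n(t)$. The elements with $u=1$ and $t=0$ act in $\nu$ by $\psi(2\sum s_{nj}x_j)$. So the functionals invariant under them are the multiples of $\phi\mapsto\phi(0)$, and $R_d$ acts on this functional by $\psi_d(m(u)\mathbf n(t))$.

\begin{lemma}\label{lem:52}
Let $A$ be a point of $X_d-\Omega$ over $F$ or $F_v$. The Lie algebra of $U$ contains an element $Y$ which commutes with $A$ and satisfies $\epsilon(Y)\neq0$.
\end{lemma}

\begin{proof}
Each element $Y(x,y)=x\cdot Ay+Ax\cdot y$ commutes with $A$. We evaluate $\epsilon$ by (\ref{tag:21}).

Suppose that $\la AE_n,E_n\ra\neq0$. Take the largest $j$ with $\la AE_j,E_j\ra=0$. Then $1\le j<n$, and $\la e_{j+1},Ae_i\ra\neq0$ for some $i\le j$. We have
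\[\epsilon(Y(e_i,e_j))=(1+\delta_{ij})\la e_{j+1},Ae_i\ra\neq0.\]

Otherwise the vectors $e_i,Ae_i$ are dependent. Take the largest $j$ for which there is a relation $a+Ab=0$ with $a,b\in E_j$ and $(a_j,b_j)\neq(0,0)$. If $j<n$ and $y\in(E_j+AE_j)^\perp$, then
\[\epsilon(Y(b,y))=\la b_jAe_{j+1}-a_je_{j+1},y\ra.\]
By the maximality of $j$, the first argument does not lie in $E_j+AE_j$. So this is non-zero for some $y$. If $j=n$, then
\[\epsilon(Y(b,b))=-2a_nb_n,\qquad\epsilon(Y(b,a))=-a_n^2-db_n^2,\]
and these do not both vanish.
\end{proof}

Fix $\sigma$ as in Theorem \ref{thm:11}. For a smooth $\xi\in\sigma$, a Schwartz function $\phi$ and a continuous function $\Psi$ of moderate growth on $[G]$, put
\[\ell(\Psi)=\ell_{\phi,\xi}(\Psi)=\int_{[R]}\Psi(r)\overline{\theta_\phi(r)}\xi(r)\,dr.\]
This converges absolutely, since $\xi$ is rapidly decreasing.

\begin{proposition}\label{prop:51}
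For $\Phi\in C_c^\infty(X_d(\A))$ we have
\begin{equation}\label{tag:53}
\ell(\Theta_\Phi)=\int_{R_d(\A)\bs R(\A)}\Phi(r^{-1}A_dr)\,\overline{\nu(r)\phi(0)}\,W_d(r;\xi)\,dr.
\end{equation}
Assume that for $v\notin S$ the vectors $\phi$ and $\xi$ are unramified, $\ord_vd\in\{0,1\}$ and $\Phi_v=\mathbf 1_{X_d(\oo_v)}$. Then the integral may be taken over $R_d(F_S)\bs R(F_S)$.
\end{proposition}

\begin{proof}
We split $X_d(F)$ into $R(F)$-orbits and unfold. This is allowed because $\Theta_{|\Phi|}$ has moderate growth. An orbit outside $\Omega$ contributes zero: its term contains the integral of a non-trivial character over $\exp(tY)$, $t\in\A/F$, with $Y$ as in Lemma \ref{lem:52}. For the orbit $\Omega$ we integrate over $[R_d]$. The integral over $s$ extracts the term $x=0$ of $\theta_\phi$, and the remaining integral gives $W_d$. This proves (\ref{tag:53}).

Let $v\notin S$, and let the integrand be non-zero at $r$. Put $A=r_v^{-1}A_dr_v$. Write the image of $r_v$ in $\Sp(W_0)$ as $g\in N\,m(\mathrm{diag}(a_i))\,\calK_v$. Modulo $E_n$ we have
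\[Ae_1\wedge\dots\wedge Ae_n=g^{-1}(f_1\wedge\dots\wedge f_n).\]
As $A$ is integral, this gives $|a_1\cdots a_n|\ge1$. On the support of an unramified Whittaker function we have $|a_1|\le\dots\le|a_n|$ and $|da_n^2|\le1$. The last inequality forces $|a_n|\le1$. Hence all $a_i$ are units, and the $e_i,Ae_i$ span a direct summand of $L_v$.

Now $\oo_v[\sqrt d]$ is the maximal order, and $B_A$ is a perfect form on $L_v$. So $e_1,\dots,e_n$ extends to a symplectic basis of $L_v$ over this order, and the same is true for $A_d$. Therefore $A$ and $A_d$ are conjugate by an element of $\calK_v$ which fixes each $e_i$. Thus $r_v\in R_d(F_v)R(\oo_v)$, and this set has volume one in the quotient.
\end{proof}

\begin{lemma}\label{lem:53}
Let $v\notin S$ be good, with $\sigma_v$ unramified. Then
\[\dim\Hom_{R(F_v)}(C_c^\infty(X_d(F_v))\otimes\bar\nu_v\otimes\sigma_v,\CC)\le1.\]
\end{lemma}

\begin{proof}
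By Lemma \ref{lem:52} and \cite[Theorem 6.9]{BZ}, locally closed invariant subsets disjoint from $\Omega$ contribute nothing to the $U$-coinvariants. So we may replace $X_d$ by $\Omega=R_d\bs R$. Frobenius reciprocity turns the space into
\[\Hom_{R_d(F_v)}(\bar\nu_v\otimes\sigma_v,\CC)\simeq\Hom_{N(F_v)}(\sigma_v,\psi_d).\]
We conclude by Proposition \ref{prop:21}(1).
\end{proof}

\section{\bf Proof of Main Theorem}\label{sec:6}

Let $f\in C_c^\infty(G(\A))$. By (\ref{tag:51}) there is $\calP=\calP_{f,\phi,\xi}\in L^2([G])$ such that
\[\ell_{\phi,\xi}(\rho(f)\Psi)=\int_{[G]}\calP(g)\Psi(g)\,dg\qquad(\Psi\in L^2([G])).\]
Let $\calF_{f,\phi,\xi}$ be the orthogonal projection of $\calP$ to $\calA(\sigma)$. We define $\Lift(\sigma)$ to be the closed span of all the $\calF_{f,\phi,\xi}$. It is invariant under $G(\A)$, and its definition does not involve $d$. Define $f*\Phi$ by convolution, so that $\rho(f)\Theta_\Phi=\Theta_{f*\Phi}$.

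\begin{lemma}\label{lem:61}
For every non-square $d$ and every $\Phi\in C_c^\infty(X_d(\A))$,
\[\int_{[G]}\calF_{f,\phi,\xi}(g)\Theta_\Phi(g)\,dg=\ell_{\phi,\xi}(\Theta_{f*\Phi}).\]
\end{lemma}

\begin{proof}
Let $L^2_d$ be the closed span of the $\Theta_\Phi$. It is stable under $G(\A)$ and under complex conjugation. Let $\calP_d$ be the projection of $\calP$ to $L^2_d$. The space $\calA(\sigma)$ is a sum of isotypic components, so its projector commutes with that of $L^2_d$. It is therefore enough to show that $\calP_d\in\calA(\sigma)$.

Choose $S$ so that all $v\notin S$ are good and $f,\phi,\xi$ are unramified there. Let $v\notin S$. As a function of $(\Phi_v,\bar\phi_v,\xi_v)$, the number $\ell_{\phi,\xi}(\Theta_\Phi)$ defines an element of the space in Lemma \ref{lem:53}. The Bernstein centre of $G(F_v)$ acts on that space through its action on $C_c^\infty(X_d(F_v))$, and so it acts by scalars. On $\calK_v$-fixed vectors, each element of the spherical Hecke algebra acts as an element of this centre. Hence $\calP_d$ is a Hecke eigenvector at every $v\notin S$.

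In each continuous family in the spectral decomposition of $L^2([G])$, a given Satake parameter occurs only on a set of measure zero. Thus $\calP_d$ lies in a Hilbert sum of irreducible subrepresentations of $L^2_d$. Let $\Pi$ be one in which $\calP_d$ has a non-zero component. Then $\ell$ is non-zero on $\bar\Pi$. Moreover $\bar\Pi\subset L^2_d$ is $H_d$-distinguished by (\ref{tag:11}). Proposition \ref{prop:41} shows that its Satake parameter has the form $\alpha_v^\sharp$ for almost all $v$. Proposition \ref{prop:21}(2) shows that $\alpha_v$ is the parameter of $\sigma_v$. Since $\Pi$ and $\bar\Pi$ have the same Satake parameters, $\Pi\subset\calA(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:11}]
We begin with (2). Choose $\xi_0\in\sigma$ with $W_{d_0}(1;\xi_0)\neq0$ and $\phi$ with $\phi(0)\neq0$. Let $S$ be so large that they are unramified, and $d_0$ is a unit, outside $S$. Take non-negative functions $f_S$ and $\Phi_S$ concentrated near $1$ and $A_{d_0}$, and put $f=f_S\otimes\bigotimes_{v\notin S}\mathbf 1_{\calK_v}$. The restriction of $f_S*\Phi_S$ to $\Omega(F_S)$ has compact support. Hence there is $\varphi\in C_c^\infty(R(F_S))$ such that
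\[(f_S*\Phi_S)(r^{-1}A_{d_0}r)=\int_{R_{d_0}(F_S)}\varphi(r_0r)\,dr_0.\]
Put
\[\calF=\calF_{f,\phi,\xi_0},\qquad\xi=\int_{R(F_S)}\varphi(r)\,\overline{\nu(r)\phi(0)}\,\sigma(r)\xi_0\,dr.\]
If the supports are small enough, then $W_{d_0}(1;\xi)\neq0$.

By Lemma \ref{lem:61} and Proposition \ref{prop:51}, the left side of (\ref{tag:12}) equals
\[\int_{R_d(F_S)\bs R(F_S)}(f_S*\Phi_S)(u^{-1}r^{-1}A_dr)\,\overline{\nu(r)\phi(0)}\,W_d(r;\xi_0)\,dr.\]
The element $m=m(u^{-1}1_n)$ satisfies $m^{-1}A_dm=uA_{d_0}$. We replace $r$ by $mr$. Conjugation from $R_d$ to $R_{d_0}$ multiplies the coordinates $s$ and $t$ in (\ref{tag:52}) by $u$ and $u^2$. The Jacobian is therefore $|u|_S^{3n(n+1)/2}$. We also have
\[\nu(\tilde m_ur)\phi(0)=\gamma_\psi(\tilde m_u)|u|_S^{-n/2}\nu(r)\phi(0).\]
This gives (\ref{tag:12}).

The case $d=d_0$, $u=1$, together with (\ref{tag:11}), proves one implication in (1). Conversely, suppose that $W_d$ vanishes on $\sigma$. Then Lemma \ref{lem:61} and (\ref{tag:53}) show that $\Lift(\sigma)$ is orthogonal to every $\Theta_\Phi$, so that $P_d$ vanishes on it.
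\end{proof}

Theorem \ref{thm:12}(1) follows from Theorems \ref{thm:21} and \ref{thm:11}(1).

From now on let $\Pi$ be as in Theorem \ref{thm:12}(2). Choose a cusp form $\calF\in\Pi$ with $P_d(\calF)\neq0$. Take $S$ so that every $v\notin S$ is good, $\Lambda$ and $\calF$ are unramified at $v$, and $\Pi_v$ has parameter $\alpha_v^\sharp$, where $\alpha_v$ is the parameter of $\pi_v$. By \cite{JS},
\begin{equation}\label{tag:61}
q_v^{-1/2}<|a|<q_v^{1/2}\qquad(a\in\alpha_v),
\end{equation}
and $L^S(s,\pi\otimes\chi)$ is finite and non-zero for $\mathrm{Re}\,s>1$. Put
\[Z(\calF,f_s)=\int_{[G]}\calF(g)E(g,f_s)\,dg.\]

\begin{lemma}\label{lem:62}
For $f_s=f_{s,S}\otimes\bigotimes_{v\notin S}f^\circ_{s,v}$ and $\mathrm{Re}\,s$ large,
\begin{multline*}
Z(\calF,f_s)=\frac{L^S(2s+\half,\pi\otimes\chi)}{\prod_{j=1}^n\zeta^S(2s+2j-1)L^S(2s+2j,\chi)}\\
\times\int_{H_d(F_S)\bs G(F_S)}f_{s,S}(g)P_d(\rho(g)\calF)\,dg.
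\end{multline*}
\end{lemma}

\begin{proof}
The Eisenstein series is a sum over the maximal isotropic subspaces $y$ of $W_K$. If $y\cap\bar y\neq0$, then $y\cap\bar y=Z_K$ for an isotropic subspace $Z$ of $W$, and $Z_K\subset y\subset Z_K^\perp$. The stabilizer of $y$ in $G$ then contains, as a normal subgroup, the unipotent radical of the stabilizer of $Z$. These orbits contribute zero, because $\calF$ is cuspidal.

The remaining $y$ are the spaces $\ker(A-\sqrt d)$ with $A\in X_d(F)$. Hence
\begin{equation}\label{tag:62}
Z(\calF,f_s)=\int_{H_d(\A)\bs G(\A)}f_s(g)P_d(\rho(g)\calF)\,dg.
\end{equation}
Proposition \ref{prop:41} gives $P_d(\rho(g)\calF)=P_d(\rho(g_S)\calF)\prod_{v\notin S}p_{\alpha_v}(g_v)$. It remains to apply Proposition \ref{prop:42}.
\end{proof}

The next lemma lets us pass from incoherent sections to coherent ones.

\begin{lemma}\label{lem:63}
Let $f_s$ be a holomorphic section as in Lemma \ref{lem:62}, with $f_{1/2}\in\bigotimes_vR(V_v)$, and let $w\notin S$ be inert. By changing the components at $w$ alone, we can find $\calF'\in\Pi$ and a holomorphic section $f_s'$ such that $Z(\calF',f'_s)=Z(\calF,f_s)$ and $f'_{1/2}\in\bigotimes_vR(V'_v)$, where $(V'_v)$ differs from $(V_v)$ exactly at $w$.
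\end{lemma}

\begin{proof}
Let $c$ be the similitude of $W\otimes F_w$ which multiplies the $e_i,f_i$ by $\varpi_w$ and fixes the $e_i^*,f_i^*$. It commutes with $A_d$. For a function $\varphi$ put $\varphi^c(g)=\varphi(cgc^{-1})$. This operation preserves $I_w(s)$. It scales the Hermitian form in the Weil representation by $\varpi_w$, and so it exchanges the two submodules $R(V_w)$.

By (\ref{tag:61}), $\Pi_w$ is the unique irreducible quotient of a principal series whose exponents are all positive. Since $c$ normalizes the Borel subgroup and centralizes its torus, $\Pi_w^c\simeq\Pi_w$. The right translates of $p=p_{\alpha_w}$ span a space $\mathcal V\simeq\Pi_w$ of functions on $X_d(F_w)$. The irreducible space $\mathcal V^c$ contains a spherical eigenfunction with the same parameter. Hence $\mathcal V^c=\mathcal V$ by Proposition \ref{prop:41}.

Thus $p^c$ is a linear combination of translates of $p$. Let $\calF'$ be the same combination of translates of $\calF$, and replace $f^\circ_{s,w}$ by $(f^\circ_{s,w})^c$. Conjugation by $c$ preserves the measure on $H_d(F_w)\bs G(F_w)$, so (\ref{tag:62}) is unchanged.
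\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:12}(2)]
Suppose that (a) fails. By the tower property, the theta lifts of $\Pi$ to all spaces of even dimension at most $4n+2$ with discriminant character $\chi$ vanish. So every form in $\Pi$ pairs to zero with the restrictions to $G$ of the theta integrals in Theorem \ref{thm:31}.

Let $f_{s,S}$ be a standard section which is finite under a maximal compact subgroup. By (\ref{tag:31}), Lemma \ref{lem:63} and Theorem \ref{thm:31}, the function $Z(\calF,f_s)$ is holomorphic and zero at $s=\half$. Eisenstein series depend continuously on the section \cite{La}, so the same holds for all smooth standard sections.

On the other hand, $H_d(F_S)\bs G(F_S)$ is open in $\tilde P(F_S)\bs\tilde G(F_S)$. Take $f_{s,S}$ supported in a small compact neighbourhood of the base point. The integral in Lemma \ref{lem:62} is then entire, and we can make it non-zero at $s=\half$. The factor in front of it is finite and non-zero there, since its numerator is $L^S(\frac32,\pi\otimes\chi)$. This contradiction proves (a).

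Suppose that $\Pi$ had a non-zero lift to a smaller space in the same tower. By the unramified theta correspondence \cite{Ra}, the number $\chi(\varpi_v)=-1$ would occur in $\alpha_v^\sharp$ for almost all inert $v$. This contradicts (\ref{tag:61}). Hence Theorem \ref{thm:32} applies and gives (b).

Under the hypothesis of (c), it follows that
\[L^S(s,\Pi\otimes\chi)=L^S(s,\chi)L^S(s+\half,\pi\otimes\chi)L^S(s-\half,\pi\otimes\chi)\]
is non-zero at $s=1$. The first two factors are finite there. Therefore $L(\half,\pi\otimes\chi)\neq0$.
\end{proof}

Finally, in Corollary \ref{cor:11} the archimedean component is a discrete series representation, so its standard $L$-factor is holomorphic for $\mathrm{Re}\,s>0$. The finite factors are holomorphic at $s=1$ by (\ref{tag:61}). The corollary is thus a case of Theorem \ref{thm:12}(2)(c).

\begin{thebibliography}{GRS2}
\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.
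\bibitem[GQT]{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel-Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. \textbf{198} (2014), 739--831.
\bibitem[GJS]{GJS} D. Ginzburg, D. Jiang and D. Soudry, \emph{On correspondences between certain automorphic forms on $Sp_{4n}$ and $\widetilde{Sp}_{2n}$}, Israel J. Math. \textbf{192} (2012), 951--1007.
\bibitem[GRS1]{GRS1} D. Ginzburg, S. Rallis and D. Soudry, \emph{On a correspondence between cuspidal representations of $GL_{2n}$ and $\widetilde{Sp}_{2n}$}, J. Amer. Math. Soc. \textbf{12} (1999), 849--907.
\bibitem[GRS2]{GRS2} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $GL(n)$ to classical groups}, World Scientific, 2011.
\bibitem[Ic1]{Ic1} A. Ichino, \emph{A regularized Siegel-Weil formula for unitary groups}, Math. Z. \textbf{247} (2004), 241--277.
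\bibitem[Ic2]{Ic2} A. Ichino, \emph{On the Siegel-Weil formula for unitary groups}, Math. Z. \textbf{255} (2007), 721--729.
\bibitem[Ik]{Ik} T. Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}, Ann. of Math. \textbf{154} (2001), 641--681.
\bibitem[JS]{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981), 499--558.
\bibitem[KS]{KS} S. Kudla and W. J. Sweet, \emph{Degenerate principal series representations for $U(n,n)$}, Israel J. Math. \textbf{98} (1997), 253--306.
\bibitem[La]{La} E. Lapid, \emph{A remark on Eisenstein series}, in Eisenstein series and applications, Progr. Math. \textbf{258}, Birkh\"auser, 2008, 239--249.
\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{Whittaker-Fourier coefficients of cusp forms on $\widetilde{Sp}_n$: reduction to a local statement}, arXiv:1401.0198.
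\bibitem[LO]{LO} E. Lapid and O. Offen, \emph{On the distinguished spectrum of $Sp_{2n}$ with respect to $Sp_n\times Sp_n$}, arXiv:1504.01866.
\bibitem[LR]{LR} E. Lapid and S. Rallis, \emph{On the local factors of representations of classical groups}, in Automorphic representations, $L$-functions and applications, de Gruyter, 2005, 309--359.
\bibitem[LZ]{LZ} S. T. Lee and C.-B. Zhu, \emph{Degenerate principal series and local theta correspondence}, Trans. Amer. Math. Soc. \textbf{350} (1998), 5017--5046.
\bibitem[MR]{MR} Z. Mao and S. Rallis, \emph{A relative trace identity between $GL_{2n}$ and $\widetilde{Sp}_n$}, Duke Math. J. \textbf{152} (2010), 207--255.
\bibitem[MWZ]{MWZ} Z. Mao, C. Wan and L. Zhang, \emph{BZSV duality for some strongly tempered spherical varieties}, arXiv:2310.17837.
\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
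\bibitem[PS]{PS} I. I. Piatetski-Shapiro, \emph{On the Saito-Kurokawa lifting}, Invent. Math. \textbf{71} (1983), 309--338.
\bibitem[Ra]{Ra} S. Rallis, \emph{Langlands' functoriality and the Weil representation}, Amer. J. Math. \textbf{104} (1982), 469--515.
\bibitem[RTF]{RTF} \emph{Relative trace formulas for symplectic periods}, arXiv:2612.26740.
\bibitem[Sa]{Sa} Y. Sakellaridis, \emph{On the unramified spectrum of spherical varieties over $p$-adic fields}, Compos. Math. \textbf{144} (2008), 978--1016.
\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).
\bibitem[Sz]{Sz} D. Szpruch, \emph{Uniqueness of Whittaker model for the metaplectic group}, Pacific J. Math. \textbf{232} (2007), 453--469.
\bibitem[Wa]{Wa} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. \textbf{60} (1981), 375--484.
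\bibitem[Y]{Y} S. Yamana, \emph{Maass relations in higher genus}, arXiv:0802.2096.
\end{thebibliography}

\end{document}
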